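\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\chat}{\widehat{\mathbb{C}}}
\newcommand{\hthree}{\mathbb{H}^3}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bilip}{\operatorname{bilip}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ \nopagebreak}
\newcommand{\done}[1]{\nopagebreak\hfill{\tiny\fbox{\ref{#1}}}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Geometric inflexibility and volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the geometric inflexibility theorem of Brock
and Bromberg: a quasiconformal deformation of a hyperbolic 3-manifold
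with finitely generated fundamental group is realized by a
diffeomorphism whose distortion at a thick point is exponentially
small in the depth of the point in the convex core. One application of
Stokes' theorem bounds the strain at a point in terms of the solid
angle of the geodesic rays that issue from it, and the Schwarz lemma
bounds this angle. The proof does not use tameness, and it allows
rank-one cusps.
\end{abstract}

\section{Introduction}

Sullivan extended Mostow rigidity to hyperbolic manifolds in which
large balls have negligible volume compared with balls of the same
radius in hyperbolic space \cite{Sul}. A manifold with non-empty
conformal boundary need not be rigid, but it is almost rigid far inside
its convex core. McMullen proved an exponential estimate of this kind
under injectivity radius bounds \cite{Mc}, and Brock and Bromberg
removed those bounds \cite{BB1}. In this paper we deduce their theorem
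from a quantitative form of Sullivan's volume criterion.

Hyperbolic 3-manifolds $M=\hthree/\Gamma$ will be complete and
oriented. We write $C(M)$ for the convex core, $M^{\ge\epsilon}$ for the
set where the injectivity radius is at least $\epsilon$, and
$\depth(p)=d(p,M\setminus C(M))$. A homotopy equivalence
$\Psi\colon M_0\to M_1$ is a {\em $K$-quasiconformal deformation} if its
lift to $\hthree$ extends continuously to a $K$-quasiconformal map of
$\chat$. For a diffeomorphism $\Phi$, let $\bilip(\Phi,p)$ be the larger
of the norms of $D\Phi_p$ and its inverse.

\begin{theorem}{\sc (Geometric Inflexibility)}\label{main}
Let $\Psi\colon M_0\to M_1$ be a $K$-quasiconformal deformation, where
$\pi_1(M_0)$ is finitely generated, and let $A=\area(\partial C(M_0))$.
Then $\Psi$ is homotopic to a volume preserving $K$-bi-Lipschitz
diffeomorphism $\Phi$ such that
$$\log\bilip(\Phi,p)\le C(K,\epsilon)\,(1+\sqrt A)\,e^{-\depth(p)/K}$$
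for all $\epsilon>0$ and all $p\in M_0^{\ge\epsilon}$.
\end{theorem}

Here and below, $C(\cdots)$ is a constant that depends only on the
listed parameters and may change from line to line.
Theorem~\ref{main} contains \cite[Thm.~5.6]{BB1}, the precise form of
\cite[Thm.~1.1]{BB1}, and drops its hypothesis that $M_0$ has no
rank-one cusps. It applies in particular to an orientation preserving
$L$-bi-Lipschitz diffeomorphism $\Psi$, with $K$ depending only on $L$.

The deformation is built from complex symmetric tensors $\eta_\mu$, the
visual extensions of invariant Beltrami differentials $\mu$. A {\em ray}
in $M$ is a geodesic $[0,\infty)\to M$ that minimizes distance for all
time. Let $\theta(p)\in[0,4\pi]$ be the area of the set of unit vectors
at $p$ that are tangent to rays. This number governs the volume of large
balls about $p$. Our main estimate needs no hypothesis on the topology
of $M$.

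\begin{theorem}{\sc (Rays Control Strain)}\label{rays}
Let $M=\hthree/\Gamma$ be any hyperbolic 3-manifold and $\mu$ a bounded
$\Gamma$-invariant Beltrami differential. For $p\in M^{\ge\epsilon}$ we
have
$$|\eta_\mu(p)|\le C(\epsilon)\,\|\mu\|_\infty\sqrt{\theta(p)}.$$
\end{theorem}

\head{Earlier work.}
The only previous proof of inflexibility without injectivity bounds that
we know is that of \cite{BB1}, on which \cite{BB2,BB3} also rely. It
turns a boundary formula of Hodgson and Kerckhoff \cite{HK} into a
differential inequality for the $L^2$-norm of the strain, and integrates
{\em inward from $\partial C(M)$}. For this the strain must be square
integrable on the whole convex core, which is deduced from the tameness
theorem \cite{Ag,CG} through an exhaustion by submanifolds with boundary
of bounded area. One must then remove the boundary term at infinity, and
approximate $\partial C(M)$ and the surfaces equidistant from it by more
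regular ones.

We integrate the same inequality {\em outward from $p$}. It then says
that the energy of the ball of radius $R$ grows at least as fast as
$e^{2R}$, and this can be compared directly with the volume of the ball.
All integrals in $M$ are over compact sets, so the steps just listed
disappear, and nothing needs to be known about the ends of $M$. The
convex core enters only through an estimate on the sphere at infinity,
and finite generation through Ahlfors' finiteness theorem and a short
dimension count.

The other ingredients have known sources. Section~\ref{sec:def} is the
construction of Ahlfors, Thurston and Reimann \cite{Ah2,Th,Rei}; see
also \cite[App.~B]{Mc}. Lemma~\ref{flux} is a complex form of the
Hodgson--Kerckhoff formula together with \cite[Lem.~3.2]{BB1}, and the
idea of extracting the exponent $2$ from it is Brock and Bromberg's.
Lemma~\ref{mean} stands in for the mean value theorem of Hodgson and
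Kerckhoff quoted as \cite[Thm.~3.7]{BB1}. We prove both lemmas by
inspecting the single tensor $dz\otimes dz$. The link between volume
growth, Dirichlet domains and rigidity is Sullivan's \cite{Sul}, as is
the dimension count in Lemma~\ref{angle}, which follows Ahlfors
\cite{Ah1}. That the limit set looks nearly dense from a deep point is a
theme of \cite{Mc}. Monotonicity on balls is also familiar for harmonic
forms; see \cite{DS}.

The results we use without proof are classical: the Ahlfors--Bers theory
of the Beltrami equation, the Morse lemma, and the equality of the areas
of the conformal boundary and the convex core boundary. Each is stated
where it is needed.

\head{Plan of the paper.}
Section~\ref{sec:def} recalls the construction of $\Phi$.
Section~\ref{sec:inf} proves Theorem~\ref{rays}, and
Section~\ref{sec:depth} bounds $\theta$ at deep points. In
Section~\ref{sec:main} we combine the two estimates, and then observe
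that they also apply in the thin part.

\section{Deformations}\label{sec:def}

The material in this section is classical. We include proofs because we
need the strain in an explicit form.

\head{The kernel.}
Give $\hthree=\{x=(z,h): z\in\cx,\ h>0\}$ the metric
$(|dz|^2+dh^2)/h^2$ and its Levi-Civita connection $\nabla$. Let
$n_\zeta(x)$ be the unit vector at $x$ that points toward
$\zeta\in\chat$. The map $\zeta\mapsto n_\zeta(x)$ identifies $\chat$
with the unit sphere at $x$ and induces the {\em visual metric}
$\rho_x(\zeta)|d\zeta|$, where
$$\rho=\rho_x(\zeta)=\frac{2h}{|z-\zeta|^2+h^2}.$$
Its area form is $\rho^2\,dm$, where $m$ is Lebesgue measure in $\zeta$.
The orientation preserving isometry
$$(z,h)\mapsto(z_\zeta,h_\zeta)=
\frac{(\bar z-\bar\zeta,\ h)}{|z-\zeta|^2+h^2}$$
sends $\zeta$ to $\infty$, and we have $\rho=2h_\zeta$,
$\partial_\zeta\log\rho=z_\zeta$ and
$\partial_{\bar\zeta}z_\zeta=-h_\zeta^2$. For each $\zeta$ define 1-forms
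on $\hthree$ by
$$\beta=dh_\zeta/h_\zeta=\langle n_\zeta,\cdot\rangle,
\qquad \alpha=dz_\zeta=\partial_\zeta\beta.$$
They satisfy
\begin{equation}\label{kernel}
\nabla\alpha=\alpha\otimes\beta+\beta\otimes\alpha,\qquad
\alpha\wedge\beta=i\,{*\alpha},\qquad
\partial_{\bar\zeta}\alpha=-\tfrac12\rho^2\beta.
\end{equation}
The first two are the corresponding identities for $dz$ and $dh/h$,
pulled back by an isometry. The third is the differential of
$\partial_{\bar\zeta}z_\zeta=-h_\zeta^2$.

For a bounded Beltrami differential $\mu$ set
\begin{equation}\label{eta}
\eta_\mu=\frac3\pi\int_\cx\mu(\zeta)\;\alpha\otimes\alpha\;dm(\zeta).
\end{equation}
The form $\alpha\,d\zeta$ is the $(1,0)$-derivative in $\zeta$ of
$\langle n_\zeta,\cdot\rangle$, so it is smooth on all of $\chat$ and
natural under M\"obius transformations. Thus \eqref{eta} pairs $\mu$ with
a smooth quadratic differential on $\chat$. We may differentiate under
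the integral sign, and $\gamma^*\eta_\mu=\eta_{\gamma^*\mu}$ for every
M\"obius transformation $\gamma$.

Like $dz\otimes dz$, the tensor $\eta_\mu$ is symmetric and traceless. In
the Hermitian norm on tensors $|\alpha\otimes\alpha|=\rho^2/2$. For a
unit vector $u$ we have $|\alpha(u)|^2=\rho^2(1-\beta(u)^2)/4$, and the
visual mean of $\beta(u)^2$ is $1/3$. Hence
\begin{equation}\label{sup}
|\eta_\mu|\le6\|\mu\|_\infty,\qquad|\eta_\mu(u,u)|\le2\|\mu\|_\infty .
\end{equation}

\head{Vector fields.}
A continuous vector field $v$ on $\chat$ can be viewed as a vector field
on the unit sphere in $T_x\hthree$. Let $V(x)\in T_x\hthree$ be $3/2$
times its mean value. In formulas, this {\em visual extension} is the
smooth vector field given by
$$\langle V,\cdot\rangle=\frac{3}{4\pi}\re\int_\cx v\,\rho^2\alpha\;dm.$$
The construction commutes with isometries. It also recovers a Killing
field from its boundary values. Indeed, a rotation about $x$ has mean
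zero, while a translation through $x$ with velocity $a$ induces the field
$a-\langle a,n\rangle n$ on the unit sphere, whose mean is $2a/3$.

\begin{lemma}\label{strain}
If $\bar\partial v=\mu\in L^\infty$ in the sense of distributions, then
$\langle\nabla_uV,u\rangle=\re\eta_\mu(u,u)$ for every tangent vector $u$.
\end{lemma}

\head{Proof.}
By \eqref{kernel} and $d\rho=\rho\beta$,
$$\big(\nabla_u(\rho^2\alpha)\big)(u)=4\rho^2\alpha(u)\beta(u)
=-4\,\partial_{\bar\zeta}\big(\alpha(u)^2\big).$$
Multiply by $3v/4\pi$, integrate by parts on $\chat$, and take real
parts.
\done{strain}

\head{Isotopies.}
Let $f$ be the boundary map of a $K$-quasiconformal deformation
$\Psi\colon\hthree/\Gamma_0\to\hthree/\Gamma_1$. We may assume that $K>1$
and, after conjugating $\Gamma_1$, that $f$ fixes $0,1,\infty$. Let $\nu$
be its complex dilatation and put $k=\frac12\log K$, so that
$|\nu|\le\tanh k$. For $t\in[0,1]$ let $f_t$ be the quasiconformal map
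fixing $0,1,\infty$ with dilatation $\nu_t=\nu\tanh(kt)/\tanh k$. We use
the following standard facts from \cite{AB}.
\begin{enumerate}
\item[(a)] For $\gamma\in\Gamma_0$, the maps
$\gamma_t=f_t\gamma f_t^{-1}$ are M\"obius and depend smoothly on $t$.
They form a Kleinian group $\Gamma_t$.
\item[(b)] The vector field $v_t=\dot f_t\circ f_t^{-1}$ is continuous on
$[0,1]\times\chat$, and $\mu_t=\bar\partial v_t$ satisfies
$|\mu_t\circ f_t|=|\dot\nu_t|/(1-|\nu_t|^2)\le k$.
\item[(c)] Every bounded Beltrami differential is $\bar\partial v$ for a
unique continuous vector field $v$ on $\chat$ vanishing at $0,1,\infty$,
and $v$ lies in $W^{1,2}$.
\end{enumerate}

\begin{theorem}[Reimann]\label{flow}
The differential $\mu_t$ is $\Gamma_t$-invariant. There are volume
preserving $K$-bi-Lipschitz diffeomorphisms $F_t$ of $\hthree$ such that
$F_t\gamma=\gamma_tF_t$ for all $\gamma\in\Gamma_0$ and
\begin{equation}\label{integrate}
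\log\bilip(F_1,x)\le\int_0^1|\eta_{\mu_t}(F_t(x))|\,dt.
\end{equation}
\end{theorem}

\head{Proof.}
Let $V_t$ be the visual extension of $v_t$. By Lemma~\ref{strain} and
\eqref{sup}, $V_t$ is divergence free and
$|\langle\nabla_uV_t,u\rangle|\le2k$ for unit vectors $u$. The radial
component of $V_t$ at distance $r$ from a basepoint $o$ therefore has
size at most $|V_t(o)|+2kr$. So trajectories do not escape in either time
direction, and $V_t$ generates volume preserving diffeomorphisms $F_t$
with $F_0=\mathrm{id}$. If $w\ne0$ is a tangent vector and $u$ is the
unit vector along $DF_t(w)$, then
$$\frac{d}{dt}\log|DF_t(w)|=\langle\nabla_uV_t,u\rangle
=\re\eta_{\mu_t}(u,u).$$
This gives \eqref{integrate} and the bi-Lipschitz constant $e^{2k}=K$.

Differentiating $f_t\gamma=\gamma_tf_t$ gives
$v_t=(\gamma_t)_*v_t+\dot\gamma_t\circ\gamma_t^{-1}$. The last term is
holomorphic, so $\mu_t$ is invariant. Taking visual extensions, we obtain
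the same identity for $V_t$ on $\hthree$. It says that $\gamma_tF_t(x)$
is a trajectory of $V_t$. This trajectory starts at $\gamma x$, so it
equals $F_t(\gamma x)$.
\done{flow}

Thus $F_t$ descends to a map $\Phi_t\colon M_0\to M_t=\hthree/\Gamma_t$.
The map $\Phi=\Phi_1$ induces the same isomorphism
$\Gamma_0\to\Gamma_1$ as $\Psi$, so the two are homotopic.

\section{Infinitesimal inflexibility}\label{sec:inf}

In this section $M=\hthree/\Gamma$ is arbitrary and $\mu$ is bounded and
$\Gamma$-invariant, so that $\eta=\eta_\mu$ descends to $M$.

\begin{lemma}\label{flux}
There is a smooth real 2-form $\omega$ on $M$ with
$d\omega=2|\eta|^2\,d\!\vol$ and $|\omega|\le|\eta|^2$.
\end{lemma}

\head{Proof.}
View a 2-tensor as a 1-form with values in the complexified cotangent
bundle, and let $d^\nabla$ be the exterior covariant derivative. Since
$\alpha$ is closed, \eqref{kernel} gives
$$d^\nabla(\alpha\otimes\alpha)=-\alpha\wedge\nabla\alpha
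=-(\alpha\wedge\beta)\otimes\alpha=-i\,(*\alpha)\otimes\alpha.$$
Integrating against $\mu$, we get $d^\nabla\eta=-i\,{*\eta}$. Put
$\omega=i\,\eta\wedge\bar\eta$, where the values are paired by the
metric. Then
$$d\omega=i\,(d^\nabla\eta\wedge\bar\eta-\eta\wedge d^\nabla\bar\eta)
=*\eta\wedge\bar\eta+\eta\wedge*\bar\eta=2|\eta|^2\,d\!\vol.$$
In an orthonormal coframe $e^j$ write
$\eta=\sum(a_j+ib_j)\otimes e^j$, with $a_j$ and $b_j$ real 1-forms. Then
$\omega=2\sum a_j\wedge b_j$, so $\omega$ is real and
$|\omega|\le\sum(|a_j|^2+|b_j|^2)=|\eta|^2$.
\done{flux}

The next theorem is the central step of the paper.

\begin{theorem}\label{energy}
Let $B_r$ be the metric ball of radius $r$ about any point $p\in M$. For
every $\delta>0$,
$$\int_{B_\delta}|\eta|^2\le
\tfrac92\,e^{2\delta}\,\|\mu\|_\infty^2\,\theta(p).$$
\end{theorem}

\head{Proof.}
Let $r$ be the distance from $p$ and let $R>\delta$. Define a compactly
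supported Lipschitz function by
$\varphi=e^{-2\max(r,\delta)}-e^{-2R}$ on $B_R$ and $\varphi=0$
elsewhere. By Lemma~\ref{flux} and Stokes' theorem,
$$\int_M\varphi\,|\eta|^2=-\frac12\int_Md\varphi\wedge\omega
\le\int_{B_R\setminus B_\delta}e^{-2r}|\eta|^2.$$
The integral on the right also occurs as a term on the left. Cancelling
it and using \eqref{sup}, we find
\begin{equation}\label{monotone}
e^{-2\delta}\int_{B_\delta}|\eta|^2\le e^{-2R}\int_{B_R}|\eta|^2
\le36\,\|\mu\|_\infty^2\,e^{-2R}\vol(B_R).
\end{equation}

Let $E_r$ be the closed set of unit vectors at $p$ whose geodesics
minimize distance up to time $r$. Every point is joined to $p$ by a
minimizing geodesic, so
$$\vol(B_R)\le\int_0^R\area(E_r)\sinh^2r\,dr.$$
As $r\to\infty$ the sets $E_r$ decrease to the set of directions of rays,
and so $\area(E_r)\to\theta(p)$. Hence
$\limsup e^{-2R}\vol(B_R)\le\theta(p)/8$. Now let $R\to\infty$ in
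\eqref{monotone}.
\done{energy}

A symmetry argument converts this into a pointwise bound.

\begin{lemma}\label{mean}
There is a universal $\delta_0>0$ such that for every ball
$B=B(x,\delta)\subset\hthree$ with $\delta\le\delta_0$,
$$|\eta(x)|^2\le\frac4{\vol(B)}\int_B|\eta|^2.$$
\end{lemma}

\head{Proof.}
For a tensor field $T$, let $T^\delta(x)$ be the mean over $B(x,\delta)$
of the values of $T$, parallel transported to $x$ along radii. The
operation $T\mapsto T^\delta$ is linear and commutes with isometries.

Take $T=dz\otimes dz$ and $x=(0,1)$. The rotations $z\mapsto e^{i\phi}z$
multiply $T$, and hence $T^\delta(x)$, by $e^{2i\phi}$. The only
2-tensors at $x$ with this property are the multiples of $T(x)$. So
$T^\delta(x)=c_\delta T(x)$, where $c_\delta\to1$ as $\delta\to0$ by
continuity. The maps $z\mapsto az+b$ act transitively on $\hthree$ and
multiply $T$ by constants, so $T^\delta=c_\delta T$ everywhere.

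The same identity then holds for each $\alpha\otimes\alpha$, and by
\eqref{eta} it holds for $\eta$. Choose $\delta_0$ so that
$|c_\delta|\ge1/2$ for $\delta\le\delta_0$, and apply the Cauchy--Schwarz
inequality.
\done{mean}

\head{Proof of Theorem~\ref{rays}.}
For $\delta=\min(\epsilon,\delta_0)$, the ball $B_\delta$ about $p$ is an
embedded copy of a ball in $\hthree$. Combine Lemma~\ref{mean} with
Theorem~\ref{energy}.
\done{rays}

\section{Rays and depth in the convex core}\label{sec:depth}

For a non-elementary group $\Gamma$, let $\Lambda$ be the limit set,
$\Omega=\chat\setminus\Lambda$ the domain of discontinuity, and
$\rho_\Omega|d\zeta|$ the Poincar\'e metric on the components of
$\Omega$. We allow $\Omega$ to be empty. The first lemma reduces the
bound on $\theta$ to a comparison of two metrics on $\Omega$.

\begin{lemma}\label{angle}
Let $M=\hthree/\Gamma$, with $\Gamma$ finitely generated and
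non-elementary, and let $x$ be a lift of $p\in M$. If
$\rho_x\le\lambda\rho_\Omega$ on $\Omega$, then
$\theta(p)\le\lambda^2\area(\Omega/\Gamma)$.
\end{lemma}

\head{Proof.}
Lift the rays from $p$ to start at $x$, and let $E\subset\chat$ be the
closed set of their endpoints. Then $\theta(p)=\int_E\rho_x^2\,dm$. The
lifted rays stay in the closed Dirichlet domain centered at $x$. So for
$\gamma\ne1$ the set $E\cap\gamma E$ lies in the circle bounding the
plane equidistant from $x$ and $\gamma x$. The translates of $E$ are
therefore disjoint up to null sets, and
$$\int_{E\cap\Omega}\rho_x^2\,dm\le
\lambda^2\int_{E\cap\Omega}\rho_\Omega^2\,dm\le
\lambda^2\area(\Omega/\Gamma).$$

It remains to see that $E\cap\Lambda$ is null, for which we recall
Sullivan's argument. Otherwise, spreading the elements of
$L^\infty(E\cap\Lambda)$ over the translates of $E\cap\Lambda$ gives an
infinite dimensional space of invariant Beltrami differentials $\mu$
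supported on $\Lambda$. Solve $\bar\partial v=\mu$ as in (c). For each of
finitely many generators $\gamma$, the field $\gamma_*v-v$ depends
linearly on $\mu$ and lies in the 3-dimensional space of holomorphic
vector fields. Hence $v$ is $\Gamma$-invariant for some $\mu\ne0$. An
invariant vector field vanishes at the fixed points of loxodromic
elements, and these are dense in $\Lambda$. So $v=0$ on $\Lambda$. The
derivatives of a $W^{1,2}$ function vanish almost everywhere on its zero
set, so $\mu=0$, a contradiction.
\done{angle}

We need the comparison at each time $t$ of the deformation, so we prove
it directly for the image of a deep point. We use the Morse lemma in the
following form \cite[III.H.1.7 and III.H.3.9]{BH}: a $K$-bi-Lipschitz
homeomorphism of $\hthree$ extends to a homeomorphism of
$\hthree\cup\chat$, and it carries each geodesic into the
$C(K)$-neighborhood of the geodesic joining the images of its endpoints.

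\begin{lemma}\label{schwarz}
Let $F$ be a $K$-bi-Lipschitz homeomorphism of $\hthree$ conjugating a
Kleinian group $\Gamma_0$ to a Kleinian group $\Gamma$. Suppose that
$B(x,d)$ lies in the convex hull of the limit set $\Lambda_0$ of
$\Gamma_0$, where $1\le d<\infty$. Then on the domain of discontinuity
$\Omega$ of $\Gamma$ we have
$$\rho_{F(x)}\le C(K)\,e^{-d/K}\rho_\Omega.$$
\end{lemma}

\head{Proof.}
First let $d=1$. An open disk of radius $\pi/4$ in the visual metric of
$x$ bounds a half-space at distance $\tanh^{-1}(\cos\frac\pi4)<1$ from
$x$, so it meets $\Lambda_0$. Take three such disks with centers equally
spaced on a great circle. They give three points of $\Lambda_0$ at mutual
visual distances at least $\pi/6$, and $x$ is within a universal distance
of each side of the ideal triangle they span.

The map $F$ carries orbits to orbits, so its extension carries
$\Lambda_0$ to $\Lambda$. By the Morse lemma, $F(x)$ is within $C(K)$ of
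each side of an ideal triangle with vertices in $\Lambda$. Normalize these
vertices to be $0,1,\infty$. Then $F(x)$ lies in a compact set that
depends only on $K$, so $\rho_{F(x)}$ is at most $C(K)$ times the
spherical metric. The ratio of the spherical metric to the Poincar\'e
metric of $\cx\setminus\{0,1\}$ is bounded, since it tends to zero at the
punctures. On $\Omega$, this Poincar\'e metric is at most $\rho_\Omega$
by the Schwarz lemma. Thus $\rho_{F(x)}\le C(K)\rho_\Omega$.

For general $d$, fix $\zeta\in\Omega$ and let $y$ be the point at distance
$s=(d-1)/K$ from $F(x)$ in the direction of $\zeta$. The unit ball about
$F^{-1}(y)$ lies in $B(x,d)$, so the first case gives
$$e^{s}\rho_{F(x)}(\zeta)=\rho_y(\zeta)\le C(K)\,\rho_\Omega(\zeta),$$
as required.
\done{schwarz}

\section{Inflexibility}\label{sec:main}

Suppose that $\Gamma_0$ is finitely generated and that $C(M_0)$ has
interior. By Ahlfors' finiteness theorem \cite{Ah1}, the conformal
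boundary $\Omega_t/\Gamma_t$ of $M_t$ has finite hyperbolic area. By a
theorem of Thurston \cite[Ch.~8]{Th}, \cite{EM}, the surface
$\partial C(M_0)$ is hyperbolic of finite area in its path metric and is
homeomorphic to $\Omega_0/\Gamma_0$. Since $f_t$ induces a homeomorphism
$\Omega_0/\Gamma_0\to\Omega_t/\Gamma_t$, Gauss--Bonnet gives
\begin{equation}\label{area}
\area(\Omega_t/\Gamma_t)=A\qquad\text{for all }t.
\end{equation}

\head{Proof of Theorem~\ref{main}.}
Let $\Phi=\Phi_1$ be the map of Section~\ref{sec:def}, and let
$p\in M_0^{\ge\epsilon}$. If $\depth(p)<1$, the estimate follows from
$\bilip(\Phi,p)\le K$. Otherwise let $d$ be any finite number with
$1\le d\le\depth(p)$. Lemma~\ref{schwarz} for $F_t$, together with
Lemma~\ref{angle} and \eqref{area}, gives
$$\theta(\Phi_t(p))\le C(K)\,A\,e^{-2d/K}.$$
Since $\Phi_t$ is $K$-bi-Lipschitz, $\Phi_t(p)$ lies in
$M_t^{\ge\epsilon/K}$. As $\|\mu_t\|_\infty\le\frac12\log K$,
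Theorem~\ref{rays} yields
$$|\eta_{\mu_t}(\Phi_t(p))|\le C(K,\epsilon)\sqrt A\,e^{-d/K}.$$
Insert this in \eqref{integrate} and let $d$ tend to $\depth(p)$.
\done{main}

\head{The thin part.}
The proof of the main theorem is now complete. After their Theorem~5.6,
Brock and Bromberg suggest that the strain in a Margulis tube should be
governed by the depth of the boundary of the tube. The estimates above
show this as well. In the following statement $U$ may be a Margulis tube
or a cusp.

\begin{theorem}\label{thin}
In the setting of Theorem~\ref{main}, let $U\subset M_0$ be a closed set
whose frontier is non-empty and lies in $M_0^{\ge\epsilon}$. If every
point of $U$ has depth at least $d<\infty$, then for all $p\in U$,
$$\log\bilip(\Phi,p)\le C(K,\epsilon)\,(1+\sqrt A)\,e^{-d/K}.$$
\end{theorem}

\head{Proof.}
As before we may assume $d\ge1$. Fix $t$, let $y$ be a lift of
$\Phi_t(p)$, and let $s$ be the distance from $\Phi_t(p)$ to the frontier
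of $\Phi_t(U)$. The closed ball of radius $s$ about $y$ projects into
$\Phi_t(U)$, so the bound of Lemma~\ref{schwarz} holds at each of its
points. Moving a distance $s$ toward $\zeta\in\Omega_t$ shows that
$\rho_y(\zeta)\le C(K)e^{-s-d/K}\rho_{\Omega_t}(\zeta)$. By
Lemma~\ref{angle},
$$\theta(\Phi_t(p))\le C(K)\,A\,e^{-2s-2d/K}.$$

Let $\delta=\min(\epsilon/K,\delta_0)$. Some point at distance $s$ from
$y$ is the center of a $\delta$-ball whose $\Gamma_t$-translates are
disjoint. If $N$ points of $B(y,\delta)$ have the same image in $M_t$,
then $N$ of these translates lie in $B(y,s+3\delta)$. Comparing volumes
gives $N\le C(\delta)e^{2s}$. Lemma~\ref{mean} and Theorem~\ref{energy}
now give
$$|\eta_{\mu_t}(y)|^2\le C(K,\epsilon)\,e^{2s}\,\theta(\Phi_t(p))
\le C(K,\epsilon)\,A\,e^{-2d/K},$$
and we conclude with \eqref{integrate}.
\done{thin}

\head{Remark.}
Let $c_0\subset M_0$ and $c_1\subset M_1$ be corresponding closed
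geodesics. If $U$ contains both $c_0$ and $\Phi^{-1}(c_1)$, then the
bound of Theorem~\ref{thin} also holds for
$|\log(\ell(c_1)/\ell(c_0))|$, since each geodesic minimizes length in
its free homotopy class. Compare \cite[Thm.~5.8]{BB1}.

\begin{thebibliography}{BB3}

\bibitem[Ag]{Ag}
I.~Agol.
\newblock Tameness of hyperbolic 3-manifolds.
\newblock Preprint, {\tt arXiv:math/0405568} (2004).

\bibitem[Ah1]{Ah1}
L.~Ahlfors.
\newblock Finitely generated Kleinian groups.
\newblock {\em Amer. J. Math.} {\bf 86} (1964), 413--429.

\bibitem[Ah2]{Ah2}
L.~Ahlfors.
\newblock Invariant operators and integral representations in hyperbolic
space.
\newblock {\em Math. Scand.} {\bf 36} (1975), 27--43.

\bibitem[AB]{AB}
L.~Ahlfors and L.~Bers.
\newblock Riemann's mapping theorem for variable metrics.
\newblock {\em Annals of Math.} {\bf 72} (1960), 385--404.

\bibitem[BH]{BH}
M.~Bridson and A.~Haefliger.
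\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Springer-Verlag, 1999.

\bibitem[BB1]{BB1}
J.~Brock and K.~Bromberg.
\newblock Geometric inflexibility and 3-manifolds that fiber over the
circle.
\newblock {\em J. Topology} {\bf 4} (2011), 1--38;
{\tt arXiv:0901.3870}. Numbering follows the version dated August 11,
2010.

\bibitem[BB2]{BB2}
J.~Brock and K.~Bromberg.
\newblock Geometric inflexibility of hyperbolic cone-manifolds.
\newblock {\tt arXiv:1412.4635} (2014).

\bibitem[BB3]{BB3}
J.~Brock and K.~Bromberg.
\newblock Inflexibility, Weil--Petersson distance, and volumes of fibered
3-manifolds.
\newblock {\tt arXiv:1412.0733} (2014).

\bibitem[CG]{CG}
D.~Calegari and D.~Gabai.
\newblock Shrinkwrapping and the taming of hyperbolic 3-manifolds.
\newblock {\em J. Amer. Math. Soc.} {\bf 19} (2006), 385--446.

\bibitem[DS]{DS}
L.~F. Di~Cerbo and M.~Stern.
\newblock Price inequalities and Betti number growth on manifolds without
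conjugate points.
\newblock {\tt arXiv:1704.06354} (2017).

\bibitem[EM]{EM}
D.~B.~A. Epstein and A.~Marden.
\newblock Convex hulls in hyperbolic space, a theorem of Sullivan, and
measured pleated surfaces.
\newblock In {\em Analytical and Geometric Aspects of Hyperbolic Space}.
London Math. Soc. Lecture Notes 111, Cambridge, 1987.

\bibitem[HK]{HK}
C.~Hodgson and S.~Kerckhoff.
\newblock Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn
surgery.
\newblock {\em J. Diff. Geom.} {\bf 48} (1998), 1--59.

\bibitem[Mc]{Mc}
C.~McMullen.
\newblock {\em Renormalization and 3-Manifolds Which Fiber over the
Circle}.
\newblock Annals of Math. Studies 142, Princeton, 1996.

\bibitem[Rei]{Rei}
H.~M. Reimann.
\newblock Invariant extension of quasiconformal deformations.
\newblock {\em Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 10} (1985),
477--492.

\bibitem[Sul]{Sul}
D.~Sullivan.
\newblock On the ergodic theory at infinity of an arbitrary discrete group
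of hyperbolic motions.
\newblock In {\em Riemann Surfaces and Related Topics}. Annals of Math.
Studies 97, Princeton, 1981.

\bibitem[Th]{Th}
W.~P. Thurston.
\newblock {\em The Geometry and Topology of Three-Manifolds}.
\newblock Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
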